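\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\diamd}{\overrightarrow{\mathrm{diam}}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Orbital diameters of affine groups]{A short proof of the Mar\'oti--Skresanov bounds for orbital diameters of affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the upper bounds of Mar\'oti and Skresanov for the orbital diameters of finite affine primitive groups.
It uses neither the Larsen--Pink theorem nor any quoted estimate for the Waring problem.
Beyond elementary facts, it needs only Jordan's theorem for linear groups of order coprime to the characteristic.
The argument also removes a factor of $\dim V$ from the exponent of $|V|$ in the bound for the directed diameter, where $V$ is the socle of the group.
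\end{abstract}

\maketitle

\section{Introduction}

Each orbit of a permutation group on ordered pairs of points is the arc set of a directed graph, called an \emph{orbital graph}.
Higman~\cite{Higman} showed that, for a finite transitive group, primitivity amounts to the connectedness of the non-diagonal orbital graphs.
Their diameters therefore measure how strongly primitive the group is. Families in which these diameters stay bounded were studied by Liebeck, Macpherson and Tent~\cite{LMT}.

This paper is concerned with \emph{affine} primitive groups. These are the groups $HV$, where $V$ is a vector space of dimension $d$
over a prime field $\F_p$, acting on itself by translations, and $H$ is an irreducible subgroup of $\GL(V)$.
We write $\diamd(V,H)$ for the largest diameter of a non-diagonal orbital graph of $HV$, and $\diam(V,H)$ for the same quantity when
arcs may be traversed in both directions. If $V$ is a field and $H$ is a multiplicative subgroup, then estimating $\diamd(V,H)$
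is the Waring problem for that field. In this case, for $H \neq 1$, a bound of the form $C|V|^{\log 4/\log |H|}$ was found by
Glibichuk and Konyagin~\cite{GK} for prime fields and by Cochrane and Cipra~\cite{CC} for all finite fields.

Our aim is to give a simple proof of the following result on arbitrary affine groups.

\begin{theorem}[Mar\'oti and Skresanov {\cite[Theorem~1.1]{MS}}]\label{main}
Let $V$ be a $d$-dimensional vector space over $\F_p$, and let $H \leq \GL(V)$ be irreducible.
\begin{enumerate}
\item If some composition factor of $H$ is a simple group of Lie type in characteristic~$p$, then
$$\diam(V,H) < 2^{22d^3}.$$
\item There is a function $J(d)$ of $d$ alone such that, if $H$ has no such composition factor and $|H| \geq J(d)^2$, then
$$\diamd(V,H) < 2^{18d^2} \cdot |V|^{\frac{d \log 64}{\log |H|}}.$$
\end{enumerate}
\end{theorem}

The proof in~\cite{MS} finds a large abelian subgroup of $H$ by means of the Larsen--Pink theorem~\cite{LP} and
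information on element orders in groups of Lie type. It applies the Cochrane--Cipra theorem to irreducible summands
for this subgroup, and combines the summands by two inductions. Skresanov~\cite{S1} later strengthened part~(1) to
$\diamd(V,H) \leq 9d^3$ whenever $p$ divides $|H|$. His proof uses a theorem on systems of diagonal equations that rests on Weil's bound,
and does not cover groups of order coprime to $p$.

None of these results is needed here. When $p$ divides $|H|$, taking repeated differences gives $\diam(V,H) \leq d\,2^{d-1}$.
Otherwise Jordan's theorem provides a large abelian normal subgroup, and we apply the next estimate.

\begin{theorem}\label{mainExplicit}
Let $V$ be a $d$-dimensional vector space over $\F_p$, and let $H \leq \GL(V)$ be irreducible.
If $A$ is a nontrivial abelian normal subgroup of $H$, then
$$\diam(V,H) < 3d\,2^d \cdot |V|^{\frac{\log 4}{\log |A|}}.$$
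\end{theorem}

Two observations keep the argument short. First, there is no need to separate the irreducible summands for $A$.
It suffices to reach a subspace on which $A$ induces a fixed-point-free group, and a single growth inequality then covers that subspace.
Second, arc directions can be ignored throughout and restored at the end, by an inequality valid for every nontrivial irreducible group.
The outcome is stronger than part~(2) of Theorem~\ref{main}: for every irreducible $H$ with $|H| \geq J(d)^2$ we obtain
\begin{equation}\label{eqStrong}
\diamd(V,H) < 12d^2\,2^d \cdot |V|^{\frac{\log 32}{\log |H|}}.
\end{equation}

Several ideas are borrowed, although we prove everything that we use from them.
The growth inequality is a version of the sum-product argument of Glibichuk and Konyagin~\cite[Section~3]{GK}, which builds
on~\cite{BKT} and~\cite[Section~2.8]{TV} and also underlies~\cite{CC}. Helfgott~\cite[Section~3]{Helfgott} recognized that
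this argument applies to commuting automorphisms without fixed points. Operators $a-1$ are used to remove
components of a vector in~\cite[Lemma~4.1]{MS}, and an element of order $p$ is used to produce a line in~\cite{S1}.
The passage from differences to sums by Ruzsa's triangle inequality appears in~\cite[Section~4]{GK}, and in~\cite{S2},
where it bounds the ratio of the two diameters of a Cayley graph of $V$ by $O(\log\log|V|)$.
We stop that iteration early and finish with a standard Fourier estimate, in the spirit of Gowers' argument for quasirandom groups~\cite{Gowers}.

Section~\ref{secPrelim} translates diameters into the language of sumsets. Section~\ref{secElem} deals with groups of order
divisible by $p$ and compares the two diameters. Theorem~\ref{mainExplicit} is proved in Section~\ref{secExplicit}, and
Theorem~\ref{main}, together with~\eqref{eqStrong}, in Section~\ref{secMain}.

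\section{Preliminaries}\label{secPrelim}

From now on $V$, $d$, $p$ and $H$ are as in Theorem~\ref{main}, and linear maps act on the left.
For subsets $X, Y$ of $V$ put $X \pm Y = \{x \pm y \mid x \in X,\ y \in Y\}$. We write $r \cdot X$ for the sumset
$X + \dots + X$ with $r$ terms, and set $0 \cdot X = \{0\}$.

The non-diagonal orbital graphs of $HV$ are the Cayley graphs of $V$ whose connection sets are the nonzero orbits $\Delta$ of $H$.
Each such $\Delta$ spans $V$, by irreducibility. Once $\Delta$ is fixed, we write
$$B(r) = r \cdot (\Delta \cup -\Delta \cup \{0\})$$
for the undirected ball of radius $r$ about $0$. Thus $\diam(V,H) \leq r$ means that $B(r) = V$ for every $\Delta$,
while $\diamd(V,H) \leq r$ means that $r \cdot (\Delta \cup \{0\}) = V$ for every~$\Delta$.
Balls are invariant under $H$ and under negation, so
\begin{equation}\label{eqDouble}
(h-1)B(r) \subseteq B(2r) \quad \text{for all } h \in H.
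\end{equation}

It is enough to cover one nonzero subspace, as was also noted in~\cite[Lemma~2.2]{MS}.

\begin{lemma}\label{subspace}
If $B(r)$ contains a nonzero subspace $U$, then $B(dr) = V$.
\end{lemma}
\begin{proof}
The subspaces $hU$, $h \in H$, lie in $B(r)$ and span $V$. Hence $V$ is the sum of at most $d$ of them.
\end{proof}

\section{Elementary diameter estimates}\label{secElem}

The first estimate is weaker than that of~\cite{S1} for large $d$, but it is all we need.

\begin{proposition}\label{unipotent}
If $p$ divides $|H|$, then $\diam(V,H) \leq d\,2^{d-1}$.
\end{proposition}
\begin{proof}
Let $h \in H$ have order $p$, so that $h-1$ is nonzero and nilpotent. Given a nonzero orbit $\Delta$, pick $v \in \Delta$ with $hv \neq v$.
Let $k$ be maximal with $(h-1)^k v \neq 0$; then $1 \leq k \leq d-1$. Put $u = (h-1)^{k-1}v$ and $w = (h-1)u$.
Since $hu = u+w$ and $hw = w$, we have $tw = (h^t-1)u$ for every integer $t \geq 0$.
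By~\eqref{eqDouble}, the line $\F_p w$ lies in $B(2^k)$, and Lemma~\ref{subspace} applies.
\end{proof}

The second estimate is the only place where we work with arc directions.

\begin{proposition}\label{directed}
If $H \neq 1$ and $L = \log|V|/\log|H|$, then
$$\diamd(V,H) \leq 4 \lceil \log_2 (2dL) \rceil \cdot \diam(V,H).$$
\end{proposition}
\begin{proof}
The complex characters of $V$ form the dual $\F_pH$-module, which is again faithful and irreducible.
An $H$-orbit of nontrivial characters thus contains a basis of this module, and an element of $H$ is determined by the images of that basis.
So every such orbit has size at least $|H|^{1/d}$. In particular $dL \geq 1$, and $j = \lceil \log_2(2dL) \rceil$ is positive.

Fix a nonzero orbit $\Delta$ on $V$, and put $n = \diam(V,H)$ and $Y = n \cdot (\Delta \cup \{0\})$.
Every $v \in V$ can be written as $y_v - y'_v$ with $y_v, y'_v \in Y$; fix one such expression for each~$v$.
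For $Z \subseteq V$ the map $(z,v) \mapsto (z+y_v,\, z+y'_v)$ is injective on $Z \times V$, as the difference of the two coordinates is $v$.
This gives Ruzsa's inequality
$$\frac{|Z+Y|}{|V|} \geq \left(\frac{|Z|}{|V|}\right)^{1/2}.$$
Applying it $j$ times, starting from $Z = \{0\}$, we see that $X = j \cdot Y$ has density
$$\delta = \frac{|X|}{|V|} \geq |V|^{-1/2^j} \geq |V|^{-1/(2dL)} = |H|^{-1/(2d)}.$$

It remains to show that $4 \cdot X = V$. For a character $\chi$ of $V$ put $c(\chi) = |V|^{-1}\sum_{x \in X} \overline{\chi(x)}$.
Then $c(1) = \delta$, and $\sum_{\chi \neq 1} |c(\chi)|^2 = \delta - \delta^2 < \delta$ by Parseval's identity.
Since $X$ is $H$-invariant, $c$ is constant on each orbit of nontrivial characters, and these orbits have size at least $|H|^{1/d} \geq \delta^{-2}$.
Hence $|c(\chi)|^2 \leq \delta^3$ for $\chi \neq 1$, and
$$\sum_{\chi \neq 1} |c(\chi)|^4 \leq \delta^3 \sum_{\chi \neq 1} |c(\chi)|^2 < \delta^4 = c(1)^4.$$
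The number of quadruples in $X^4$ with a given sum $v$ equals $|V|^3 \sum_\chi c(\chi)^4 \chi(v)$, and is therefore positive.
\end{proof}

\section{Proof of Theorem~\ref{mainExplicit}}\label{secExplicit}

A linear group $M \leq \GL(U)$ is \emph{fixed-point-free} if its nonidentity elements fix no nonzero vector.
Equivalently, $a-b$ is invertible for all distinct $a, b \in M$. The following lemma is our version of the Glibichuk--Konyagin argument.
Note that $M$ is not required to be irreducible.

\begin{lemma}\label{growth}
Let $U$ be a finite vector space over $\F_p$, and let $M \leq \GL(U)$ be an abelian fixed-point-free group of order $m > 1$.
Let $S$ be an $M$-invariant spanning subset of $U$ with $0 \in S = -S$. Then $n \cdot S = U$ for some $n < 6 \cdot 4^{\log|U|/\log m}$.
\end{lemma}
\begin{proof}
For nonempty $X \subseteq U$ put $\theta(X) = |U|/|X| - 1$. We claim that
\begin{equation}\label{eqGrowth}
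\theta((4r+2) \cdot S) \leq \theta(r \cdot S)/m \quad \text{for all integers } r \geq 0.
\end{equation}
Put $X = r \cdot S$ and $\delta = |X|/|U|$, and call a vector $v \in U$ \emph{good} if $\theta(X + Mv) \leq \theta(X)/m$.

To see that good vectors exist, choose $z, v \in U$ uniformly and independently at random, and let $N$ be the number of $a \in M$ with $z - av \in X$.
These $m$ events have probability $\delta$ each. They are pairwise independent, because $(z,v) \mapsto (z-av,\, z-bv)$ is a bijection
of $U \times U$ for $a \neq b$. By the Cauchy--Schwarz inequality,
$$\mathbb{E}\,\frac{|X+Mv|}{|U|} = \mathbb{P}(N > 0) \geq \frac{(\mathbb{E}N)^2}{\mathbb{E}(N^2)}
= \frac{m^2\delta^2}{m\delta + m(m-1)\delta^2} = \frac{1}{1 + \theta(X)/m}.$$
So any $v$ for which $|X+Mv|$ is at least its mean value is good.

Every vector is a sum of elements of $S$. Take a good vector $v$ that needs as few summands as possible.
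Then $v = u+s$, where $s \in S$ and $u$ is either zero or not good.
In both cases the translates $X + au$, $a \in M$, are not pairwise disjoint: this is clear for $u = 0$,
and $|X+Mu| = m|X|$ would make $u$ good. Hence there are distinct $a, b \in M$ such that $T = a-b$ satisfies $Tu \in X - X = 2r \cdot S$.
As $TS \subseteq 2 \cdot S$, we get $Tv \in (2r+2) \cdot S$ and $TX \subseteq 2r \cdot S$. Since $T$ commutes with $M$,
$$T(X + Mv) = TX + M(Tv) \subseteq (4r+2) \cdot S.$$
The map $T$ is invertible, so $|(4r+2) \cdot S| \geq |X+Mv|$. This proves~\eqref{eqGrowth}.

Now apply~\eqref{eqGrowth} $i = \lceil \log|U|/\log m \rceil$ times, starting from $r = 0$.
We arrive at $r = 2(4^i-1)/3$ with $\theta(r \cdot S) \leq (|U|-1)/m^i < 1$.
Thus $r \cdot S$ contains more than half of $U$, and so it meets $z - r \cdot S$ for every $z \in U$.
Therefore $2r \cdot S = U$, where $2r < \frac{4}{3} \cdot 4^i < 6 \cdot 4^{\log|U|/\log m}$.
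\end{proof}

We next find, close to the origin, a vector whose orbit spans a suitable space $U$.

\begin{lemma}\label{reduction}
Let $A$ be a nontrivial abelian normal subgroup of $H$, and fix a nonzero orbit $\Delta$ of $H$.
There is a nonzero vector $w \in B(2^{d-1})$ such that the group $M$ induced by $A$ on the span $U$ of $Aw$
is nontrivial and fixed-point-free, and
$$\frac{\log|U|}{\log|M|} \leq \frac{\log|V|}{\log|A|}.$$
\end{lemma}
\begin{proof}
Start with any $w \in \Delta$, and let $U$ be the span of $Aw$. If for some $a \in A$ the map $a-1$ is neither zero nor invertible on $U$,
replace $w$ by $(a-1)w$. As $A$ is abelian, this replaces $U$ by its proper nonzero subspace $(a-1)U$.
The process stops after at most $d-1$ steps. At that point $M$ is fixed-point-free, and $w \in B(2^{d-1})$ by~\eqref{eqDouble}.

Since $A$ is normal, it preserves each subspace $hU$, $h \in H$, and induces on it a fixed-point-free group of order $|M|$.
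These subspaces span $V$. Choose among them a minimal family $U_1, \dots, U_k$ on whose sum $A$ acts faithfully.
Then $|A| \leq |M|^k$, and in particular $M \neq 1$. By minimality, for each $i$ some nonidentity element of $A$ acts trivially on
$\sum_{j \neq i} U_j$. This element acts nontrivially on $U_i$, so it fixes no nonzero vector there.
Hence $U_i \cap \sum_{j \neq i} U_j = 0$. The sum of the $U_i$ is thus direct, so $|U|^k \leq |V|$, and the required inequality follows.
\end{proof}

To prove Theorem~\ref{mainExplicit}, fix a nonzero orbit $\Delta$ and take $w$, $U$ and $M$ from Lemma~\ref{reduction}.
Lemma~\ref{growth}, applied to $S = Aw \cup -Aw \cup \{0\} \subseteq B(2^{d-1})$, shows that $U \subseteq B(2^{d-1}n)$ for some
$$n < 6 \cdot 4^{\frac{\log|V|}{\log|A|}} = 6\,|V|^{\frac{\log 4}{\log|A|}}.$$
By Lemma~\ref{subspace} we have $B(d\,2^{d-1}n) = V$, as required. \qed

\section{Proof of Theorem~\ref{main}}\label{secMain}

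We use Jordan's theorem in the following form.

\begin{proposition}[Jordan]\label{Jordan}
For each $d$ there is a number $J(d) \geq 2$ such that, for every prime $p$, every subgroup of $\GL(d,p)$ of order coprime to $p$
has an abelian normal subgroup of index at most $J(d)$.
\end{proposition}

The usual statement gives this conclusion for finite subgroups of $\GL(d,\mathbb{C})$, see \cite[Theorem~14.12]{Isaacs}.
It implies the form above because, for a group of order coprime to $p$, the Brauer character of a faithful representation in
characteristic $p$ is a faithful ordinary character of the same degree, see~\cite[Theorem~15.13]{Isaacs}.
Any function $J$ as in Proposition~\ref{Jordan} will serve below. This includes the Larsen--Pink function used in~\cite{MS};
the requirement $J(d) \geq 2$ is there only to exclude $H = 1$.

A simple group of Lie type in characteristic $p$ has order divisible by $p$. So in part~(1) of Theorem~\ref{main}, Proposition~\ref{unipotent} gives
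$$\diam(V,H) \leq d\,2^{d-1} < 2^{22d^3}.$$

For part~(2), assume only that $|H| \geq J(d)^2$, and put $L = \log|V|/\log|H|$. Then
$$\diam(V,H) < 3d\,2^d \cdot 16^L.$$
Indeed, if $p$ divides $|H|$, this follows from Proposition~\ref{unipotent}. If not, Proposition~\ref{Jordan} gives an abelian
normal subgroup $A$ with $|A| \geq |H|/J(d) \geq |H|^{1/2} > 1$, and Theorem~\ref{mainExplicit} applies.

Since $2t \leq 2^t$ for all positive integers $t$, we have $\lceil \log_2(2dL) \rceil \leq d\lceil L \rceil \leq d\,2^{\lceil L \rceil - 1} < d\,2^L$.
Proposition~\ref{directed} now yields
$$\diamd(V,H) < 12d^2\,2^d \cdot 32^L < 2^{18d^2} \cdot 64^{dL} = 2^{18d^2} \cdot |V|^{\frac{d\log 64}{\log|H|}}.$$
This proves both~\eqref{eqStrong} and Theorem~\ref{main}. \qed

\end{document}
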